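\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LLW}{\mathbf{LLW}}
\newcommand{\FLe}{\mathbf{FL_e}}
\newcommand{\LK}{\mathbf{LK}}
\newcommand{\LKu}{\mathbf{LK_u}}
\newcommand{\cl}{\mathrm{cl}_\pi}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Proof Complexity of Affine Linear Logic\\ via Three Truth Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai and Jalali showed that removing contraction from the classical sequent calculus has an exponential cost, even when weakening, cut and the linear exponentials are available. Certain $\FLe$-provable formulas have polynomial-size classical proofs, but only exponentially large proofs in affine linear logic $\LLW$. Their argument translates $\LLW$ into an intuitionistic calculus and then invokes the lower bound for intuitionistic logic.

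We give a short direct proof. Unit propagation on the sequents of an $\LLW$-proof is computable by a small monotone circuit, and one lemma about \L ukasiewicz's three-valued truth tables shows that this circuit separates cliques from colorable graphs. The argument bounds the number of lines as well as the size, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

Proof complexity asks how long the proofs of a theorem must be in a given system. By the work of Cook and Reckhow \cite{CR}, superpolynomial lower bounds for all classical proof systems would separate NP from coNP. Such bounds are known for restricted systems, including resolution \cite{Haken} and cutting planes \cite{Pudlak}, but not for the sequent calculus $\LK$.

More is known once the logic is changed. Hrube\v{s} \cite{Hrubes1,Hrubes2} derived exponential lower bounds for intuitionistic logic from lower bounds for monotone circuits. Je\v{r}\'abek \cite{Jerabek1} extended them to logics of infinite branching, and Jalali \cite{Jalali} to intuitionistic substructural logics. Akbar Tabatabai and Jalali \cite{AJ} then reached contraction-free calculi that have both cut and an involutive negation. Later, Akbar Tabatabai \cite{AT} separated extended Frege systems for intuitionistic linear logics from one another.

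\subsection{Our Contribution}

We give a new proof of the main theorem of \cite{AJ} (Theorem 22 there), in the following stronger form. The formulas $\Theta^*_n$ are recalled in Section~\ref{sec:formulas}.

\begin{quote}
\emph{The formulas $\Theta^*_n$ are provable in $\FLe$ and have classical proofs of size $n^{O(1)}$, but each of their $\LLW$-proofs has $2^{\Omega(n^{1/4})}$ lines. The same holds for the corresponding Frege systems.}
\end{quote}

The lower bound in \cite{AJ} concerns size, and a bound on lines is posed as a problem in Section~6 of that paper. Its separate result on cut-free calculi is not treated here.

The original proof converts a sequent proof into a Frege proof and applies Chu's translation, which is verified axiom by axiom. It then undoes the translation on a class of conservative formulas and appeals to the intuitionistic lower bound, whose own proof extracts a monotone circuit. We extract the circuit from the given proof, so the translation, the conservativity theorem and the intuitionistic lower bound are all unnecessary.

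We rely on two published results that also underlie the original proof: the Alon--Boppana theorem for the lower bound, and Buss's proofs of the pigeonhole principle for the upper bound. No lemma of \cite{AJ} is assumed.

\subsection{Methods}

Regard the sequents of a proof as clauses whose variables are whole formulas, and run unit propagation. This labels each formula true, false or undecided. We need to know that a proved disjunction has a disjunct labeled true. To show this, we go through the formulas from the inside out and reset to ``undecided'' every label that disagrees with \L ukasiewicz's tables. In the absence of contraction, the remaining labels still satisfy every sequent of the proof (Lemma~\ref{lem:repair}). So the label of the disjunction survives, which is possible only if one disjunct was labeled true.

The closest earlier argument is Je\v{r}\'abek's simplified lower bound for intuitionistic implicational logic \cite{Jerabek2}, and we follow its plan. It combines a Horn closure computed by a monotone circuit with an efficient version of Kleene's slash, building on \cite{BP,FFF,Hrubes2,Jerabek1}. Our resetting of labels is a three-valued slash.

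The other ingredients also have precedents. Truth and falsity are tracked separately in Slaney's metavaluations \cite{Slaney} and in Chu's translation \cite{AJ}. Related algebraic constructions prove the disjunction property for involutive logics, without bounds on proofs \cite{Souma,HT}. Giving the value $\half$ to the variables left open by unit propagation is standard in linear programming \cite{BJL}. What we add is Lemma~\ref{lem:repair}, which makes these ideas work on a single multi-conclusion proof with cuts and exponentials.

\section{Preliminaries}

We use the notation of \cite{AJ}. Formulas are built from atoms and the constants $0,1,\top,\bot$ by the connectives $\wedge,\vee,*,\to$ and $!$. The language $\mathcal L_u$ omits $\top$, $\bot$ and $!$. A Boolean assignment evaluates formulas by reading $*$ as $\wedge$, $!A$ as $A$, the constants $1,\top$ as true, and $0,\bot$ as false. The words \emph{valid} and \emph{satisfiable}, and the symbol $\models$, refer to this classical reading.

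\subsection{Sequent Calculi}

A sequent $\Gamma\Rightarrow\Delta$ is a pair of finite \emph{multisets} of formulas. The calculus $\LLW$ has the axioms
\[
A\Rightarrow A\qquad\quad \Rightarrow 1\qquad\quad 0\Rightarrow\qquad\quad
\Gamma\Rightarrow\top,\Delta\qquad\quad \Gamma,\bot\Rightarrow\Delta
\]
and the following rules, where $i\in\{0,1\}$:
{\allowdisplaybreaks
\begin{gather*}
\frac{\Gamma\Rightarrow\Delta}{\Gamma,A\Rightarrow\Delta}\,(Lw)\qquad
\frac{\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow A,\Delta}\,(Rw)\qquad
\frac{\Gamma\Rightarrow A,\Delta\quad \Sigma,A\Rightarrow\Lambda}{\Gamma,\Sigma\Rightarrow\Delta,\Lambda}\,(\mathrm{cut})\\[1ex]
\frac{\Gamma,A_i\Rightarrow\Delta}{\Gamma,A_0\wedge A_1\Rightarrow\Delta}\,(L\wedge)\qquad
\frac{\Gamma\Rightarrow A,\Delta\quad\Gamma\Rightarrow B,\Delta}{\Gamma\Rightarrow A\wedge B,\Delta}\,(R\wedge)\\[1ex]
\frac{\Gamma,A\Rightarrow\Delta\quad\Gamma,B\Rightarrow\Delta}{\Gamma,A\vee B\Rightarrow\Delta}\,(L\vee)\qquad
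\frac{\Gamma\Rightarrow A_i,\Delta}{\Gamma\Rightarrow A_0\vee A_1,\Delta}\,(R\vee)\\[1ex]
\frac{\Gamma,A,B\Rightarrow\Delta}{\Gamma,A*B\Rightarrow\Delta}\,(L*)\qquad
\frac{\Gamma\Rightarrow A,\Delta\quad\Sigma\Rightarrow B,\Lambda}{\Gamma,\Sigma\Rightarrow A*B,\Delta,\Lambda}\,(R*)\\[1ex]
\frac{\Gamma\Rightarrow A,\Delta\quad\Sigma,B\Rightarrow\Lambda}{\Gamma,\Sigma,A\to B\Rightarrow\Delta,\Lambda}\,(L{\to})\qquad
\frac{\Gamma,A\Rightarrow B,\Delta}{\Gamma\Rightarrow A\to B,\Delta}\,(R{\to})\\[1ex]
\frac{\Gamma,A\Rightarrow\Delta}{\Gamma,{!A}\Rightarrow\Delta}\,(L!)\qquad
\frac{{!\Gamma}\Rightarrow A}{{!\Gamma}\Rightarrow{!A}}\,(R!)\qquad
\frac{\Gamma,{!A},{!A}\Rightarrow\Delta}{\Gamma,{!A}\Rightarrow\Delta}\,(C!)
\end{gather*}}%
The rules $(1w)$, $(0w)$ and $(W!)$ of \cite{AJ} are the instances of weakening that add $1$ on the left, $0$ on the right, and $!A$ on the left. The multisets $\Gamma,\Delta,\Sigma,\Lambda$ form the \emph{context} of a rule. The other displayed formulas are \emph{active} in the premises and \emph{principal} in the conclusion. All rules are classically sound, so every provable sequent is valid.

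The calculus $\FLe$ is the restriction of $\LLW$ to $\mathcal L_u$ and to sequents with at most one formula on the right, with no weakening except $(1w)$ and $(0w)$. The calculus $\LKu$ is the restriction of $\LLW$ to $\mathcal L_u$, extended by contraction of arbitrary formulas on both sides. It is a notational variant of $\LK$, and hence polynomially equivalent to classical Frege systems \cite{CR}.

Proofs are dag-like. The \emph{size} $|\pi|$ of a proof is its number of symbols. Its \emph{number of lines} $l(\pi)$ is the number of formulas in its sequents, counted with multiplicity. Thus $l(\pi)\le|\pi|$.

\subsection{Frege Systems}

A Frege system consists of finitely many schematic rules $A_1,\dots,A_m/A$, where $m\ge0$. Its proofs are sequences of formulas, called lines. As in \cite{AJ}, Frege systems for affine linear logic are assumed to be \emph{standard}: for each rule, $\Rightarrow A$ is derivable in $\LLW$ from the sequents $\Rightarrow A_i$. We use no other property of these systems.

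\section{Clique-Color Formulas}\label{sec:formulas}

We first state the two results that we cite. Write $[n]=\{1,\dots,n\}$. A \emph{monotone circuit} is built from inputs and constants by binary AND and OR gates. A graph on $[n]$ is a symmetric irreflexive subset of $[n]^2$, and is given to a circuit by its edge indicators.

\begin{theorem}[Buss \cite{Buss}]\label{thm:php}
The pigeonhole sequents
\[
\bigwedge_{m\in[k+1]}\ \bigvee_{l\in[k]}h_{m,l}\ \Rightarrow\
\bigvee_{l\in[k]}\ \bigvee_{m\ne m'\in[k+1]}(h_{m,l}\wedge h_{m',l})
\]
have $\LK$-proofs of size $k^{O(1)}$.
\end{theorem}

\begin{theorem}[Alon and Boppana \cite{AB}, after Razborov \cite{Razborov}; see also \cite{Krajicek}]\label{thm:AB}
Let $k=\lfloor\sqrt n\rfloor$. A monotone circuit that accepts every graph on $[n]$ with a $(k+1)$-clique and rejects every $k$-colorable graph on $[n]$ has $2^{\Omega(n^{1/4})}$ gates.
\end{theorem}

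The hard formulas are Jalali's version \cite{Jalali} of formulas of Hrube\v{s} \cite{Hrubes2} and Je\v{r}\'abek \cite{Jerabek1}.

\begin{definition}\label{def:theta}
For distinct atoms $x_e,y_e$, indexed by a finite nonempty set $I$, let $D(\bar x,\bar y)$ be the $*$-product of the formulas
\[
(x_e\wedge1)\vee(y_e\wedge1)\qquad(e\in I).
\]
Let $k=\lfloor\sqrt n\rfloor$. Take atoms $p_{i,j},q_{i,j},s_{i,l},s'_{i,l},r_{i,m},r'_{i,m}$, where $i,j\in[n]$, $l\in[k]$ and $m\in[k+1]$. Put
\begin{align*}
\alpha_n&:=\bigvee_i\bigwedge_l s'_{i,l}\ \vee\ \bigvee_{i,j}\bigvee_l\,(s_{i,l}\wedge s_{j,l}\wedge p_{i,j}),
& A_n&:=D(\bar s,\bar s')\to\alpha_n,\\
\beta_n&:=\bigvee_m\bigwedge_i r'_{i,m}\ \vee\ \bigvee_{i,j}\bigvee_{m\ne m'}(r_{i,m}\wedge r_{j,m'}\wedge q_{i,j}),
& B_n&:=D(\bar r,\bar r')\to\beta_n,
\end{align*}
and
\[
\Theta^*_n:=D(\bar p,\bar q)\to(A_n\vee B_n).
\]
\end{definition}

Informally, $A_n$ says that $\bar s$ is not a $k$-coloring of the graph $\bar p$, and $B_n$ says that $\bar r$ is not a $(k+1)$-clique in the complement of $\bar q$.

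\begin{remark}
We allow $i=j$. The restriction $i\ne j$ in \cite[Definition 7]{AJ} is evidently a slip: it lets $\bar r$ send all of $[k+1]$ to one vertex, and then the formula is not valid. One could instead keep the restriction and add the disjuncts $r_{i,m}\wedge r_{i,m'}$, for $m\neq m'$, to $\beta_n$. Our proofs apply to that reading too.
\end{remark}

The following lemma is the easy part of the main theorem, and is known \cite{Jalali,AJ}. For completeness, we prove it in Section~\ref{sec:details}.

\begin{lemma}\label{lem:upper}
The sequent $\Rightarrow\Theta^*_n$ has an $\LKu$-proof of size $n^{O(1)}$ and is provable in $\FLe$.
\end{lemma}

\section{Affine Linear Logic}

This section proves the lower bound. We first show how to repair a three-valued labeling of a proof, and then apply the repair to the labeling produced by unit propagation.

\subsection{Three-valued Repair}

A \emph{labeling} is any function $u$ from formulas to $\{0,\half,1\}$. It need not respect the connectives. An occurrence of $F$ in a sequent has \emph{$u$-weight} $u(F)$ if it is on the right, and $1-u(F)$ if it is on the left. We say that $u$ \emph{satisfies} a sequent if the weights of its occurrences sum to at least $1$.

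\begin{definition}\label{def:repair}
Given a labeling $u$, define labelings $t$ and $v$ by simultaneous recursion. Put $t(p)=u(p)$ for atoms, $t(1)=t(\top)=1$, $t(0)=t(\bot)=0$, and
\begin{align*}
t(A\wedge B)&=\min\{v(A),v(B)\}, & t(A*B)&=\max\{0,\,v(A)+v(B)-1\},\\
t(A\vee B)&=\max\{v(A),v(B)\}, & t(A\to B)&=\min\{1,\,1-v(A)+v(B)\},\\
t(!A)&=\min\{v(A),u(!A)\}.
\end{align*}
For every formula $F$, put
\[
v(F)=\begin{cases}u(F)&\text{if }u(F)=t(F),\\ \half&\text{otherwise.}\end{cases}
\]
We call $v$ the \emph{repair} of $u$.
\end{definition}

The clauses for the binary connectives are \L ukasiewicz's truth tables. By definition,
\begin{equation}\label{eq:agree}
v(F)\ne\half\quad\text{implies}\quad v(F)=u(F)=t(F).
\end{equation}

\begin{lemma}[Repair]\label{lem:repair}
If a labeling $u$ satisfies every sequent of an $\LLW$-proof, then so does its repair $v$.
\end{lemma}

\begin{proof}
Suppose not, and let $S$ be the first sequent that $v$ fails to satisfy. The total $v$-weight of $S$ is at most $\half$, so at most one occurrence has nonzero $v$-weight. By \eqref{eq:agree}, an occurrence of $v$-weight $0$ also has $u$-weight and $t$-weight $0$. Since $u$ satisfies $S$, an occurrence of nonzero $v$-weight does exist, and it has $v$-weight $\half$ and $u$-weight $1$. Call it \emph{critical}. Its label was changed, so $u$ and $t$ disagree on it, and its $t$-weight is at most $\half$. This has two consequences.
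\begin{itemize}
\item[(a)] Every occurrence in $S$ has $v$-weight at least as large as its $t$-weight.
\item[(b)] Every formula $!A$ on the left of $S$ has $v(!A)=1$. Otherwise it would be critical, so $u(!A)=0$. But then $t(!A)=0$, and $u$ and $t$ would agree on it.
\end{itemize}
Consider the rule that yields $S$. Its premises are satisfied by $v$. We show in each case that $S$ is satisfied as well, which is a contradiction.

\smallskip
$\bullet$ \emph{Identity, weakening and cut.} A left and a right occurrence of the same formula have total weight $1$. So an identity axiom has weight $1$, and the conclusion of a cut has weight at least $1+1-1$. Weakening does not decrease the weight.

\smallskip
$\bullet$ \emph{Constants and binary connectives.} Let $x,y$ be the $v$-weights of the active occurrences, and let $c,c'$ be the $v$-weights of the contexts. Definition~\ref{def:repair} gives the last column of the following table.
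\[
\begin{array}{l|l|l}
\text{rule}&\text{the premises give}&t\text{-weight of the principal formula}\\ \hline
\text{axioms for }1,0,\top,\bot& &1\\
(L\wedge),\ (R\vee)&c+x\ge1&\text{at least }x\\
(R\wedge),\ (L\vee)&c+x\ge1,\ \ c+y\ge1&\min\{x,y\}\\
(L*),\ (R{\to})&c+x+y\ge1&\min\{1,x+y\}\\
(R*),\ (L{\to})&c+x\ge1,\ \ c'+y\ge1&\max\{0,x+y-1\}
\end{array}
\]
The context of $S$ has $v$-weight $c$, or $c+c'$ in the last row. Adding the last column gives at least $1$ in each row. By (a), $v$ satisfies $S$.

\smallskip
$\bullet$ \emph{The rules $(L!)$ and $(C!)$.} By (b), the principal formula has $v(!A)=1$. Then $t(!A)=1$ by \eqref{eq:agree}, and so $v(A)=1$. All active and principal occurrences therefore have $v$-weight $0$, and $S$ has the same weight as its premise.

\smallskip
$\bullet$ \emph{The rule $(R!)$.} By (b), the context $!\Gamma$ has $v$-weight $0$. So the premise gives $v(A)=1$. Also, the critical occurrence must be the $!A$ on the right, so $u(!A)=1$. Hence $t(!A)=1$ and $v(!A)=1$.
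\end{proof}

\begin{remark}
Contraction breaks the lemma because it can merge two occurrences of weight $\half$. Write $\neg p$ for $p\to0$. If $u(p)=u(\neg p)=\half$, then $v(p\vee\neg p)=\half$. So $v$ satisfies $\Rightarrow p\vee\neg p,\ p\vee\neg p$, but not $\Rightarrow p\vee\neg p$. Fact (b) rules this out for the contractions that $\LLW$ permits.
\end{remark}

\subsection{Feasible Interpolation and Separation}

A \emph{signed formula} is an expression $+F$ or $-F$, read as ``$F$ is true'' or ``$F$ is false''. We write $\overline a$ for $a$ with the opposite sign. A sequent is identified with a multiset of signed formulas, with $-$ for its left side and $+$ for its right side.

\begin{definition}[Unit propagation]
Let $\pi$ be an $\LLW$-proof and $X$ a set of formulas. Define $\cl(X)$ as the least set of signed formulas that contains $+F$ for all $F\in X$ and obeys the following rule. If the multiset $\{a,b_1,\dots,b_m\}$, with $m\geq0$, is a sequent of $\pi$ and $\overline{b_1},\dots,\overline{b_m}\in\cl(X)$, then $a\in\cl(X)$.
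\end{definition}

\begin{lemma}\label{lem:closure}
Let $\pi$ be an $\LLW$-proof.
\begin{itemize}
\item[(i)] A Boolean assignment that makes $X$ true makes every member of $\cl(X)$ true.
\item[(ii)] If $X$ is satisfiable, there is a labeling $u$ that satisfies every sequent of $\pi$ and has $u(F)=1$ exactly when $+F\in\cl(X)$.
\item[(iii)] For each formula $A$, a monotone circuit with $O(l(\pi)^3)$ gates computes whether $+A\in\cl(X)$ from the bits ``$F\in X$''.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each sequent of $\pi$ is valid. So if $b_1,\dots,b_m$ are false, then $a$ is true.

(ii) By (i), $\cl(X)$ contains no formula with both signs. Put $u(F)=1$ if $+F\in\cl(X)$, $u(F)=0$ if $-F\in\cl(X)$, and $u(F)=\half$ otherwise. Suppose that a sequent of $\pi$ has weight less than $1$. Being valid, it is nonempty, so we can write it as $\{a,b_1,\dots,b_m\}$ with every $b_j$ of weight $0$. Then every $\overline{b_j}$ lies in $\cl(X)$, and hence so does $a$. Thus $a$ has weight $1$, a contradiction.

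(iii) Apply the rule in parallel rounds, keeping one bit for $+A$ and one for each sign of each formula in the sequents of $\pi$. At most $l(\pi)$ signed formulas can be added, so $l(\pi)$ rounds suffice. For each of the $l(\pi)$ occurrences $a$, a round takes one conjunction of fewer than $l(\pi)$ bits and one OR gate.
\end{proof}

We now combine the two lemmas. For a set $G$ of indices, write $p_G=\{p_e\mid e\in G\}$, and similarly for $q_G$.

\begin{theorem}[Monotone interpolation]\label{thm:interpolation}
Let $\bar p,\bar q$ be indexed by $I$, let $A,B$ be any formulas, and let $\pi$ be an $\LLW$-proof of $\Rightarrow D(\bar p,\bar q)\to(A\vee B)$. There is a monotone circuit $C$ with $O(l(\pi)^3)$ gates such that, for every $G\subseteq I$:
\begin{itemize}
\item[(i)] if $C(G)=1$, then $p_G\cup q_I\models A$;
\item[(ii)] if $C(G)=0$, then $p_G\cup q_{I\setminus G}\models B$.
\end{itemize}
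\end{theorem}

\begin{proof}
Write $D$ for $D(\bar p,\bar q)$. Let $Y_G$ consist of all subformulas of $D$, except $p_e$ and $p_e\wedge1$ for $e\notin G$. Obtain $X_G\subseteq Y_G$ by also removing $q_e$ and $q_e\wedge1$ for $e\in G$. Then
\[
p_G\cup q_I\models Y_G\qquad\text{and}\qquad p_G\cup q_{I\setminus G}\models X_G.
\]
Let $C(G)=1$ exactly when $+A\in\cl(Y_G)$. Each bit ``$F\in Y_G$'' is a constant or a bit of $G$, so Lemma~\ref{lem:closure}(iii) provides the circuit. Lemma~\ref{lem:closure}(i) gives claim (i).

For (ii), apply Lemma~\ref{lem:closure}(ii) to the satisfiable set $X_G$. Let $u$ be the resulting labeling and $v$ its repair. Each $F\in X_G$ has $u(F)=1$. Moreover, $F$ is an atom, the constant $1$, a conjunction or product of two members of $X_G$, or a disjunction with a disjunct in $X_G$. By induction, $t(F)=v(F)=1$ for all $F\in X_G$. In particular, $v(D)=1$.

By Lemma~\ref{lem:repair}, $v(D\to(A\vee B))=1$. We now use \eqref{eq:agree} three times. First, $t(D\to(A\vee B))=1$, so $v(A\vee B)=1$. Second, $t(A\vee B)=1$, so $v(A)=1$ or $v(B)=1$. Third, $u(A)=1$ or $u(B)=1$. Thus $\cl(X_G)$ contains $+A$ or $+B$.

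If $C(G)=0$, it does not contain $+A$, because $\cl(X_G)\subseteq\cl(Y_G)$. So it contains $+B$, and Lemma~\ref{lem:closure}(i) gives claim (ii).
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
The sequents $\Rightarrow\Theta^*_n$ are provable in $\FLe$ and have $\LKu$-proofs of size $n^{O(1)}$. Every $\LLW$-proof $\pi$ of $\Rightarrow\Theta^*_n$ satisfies
\[
|\pi|\ \ge\ l(\pi)\ \ge\ 2^{\Omega(n^{1/4})}.
\]
The same upper and lower bounds hold for Frege systems for classical logic and for affine linear logic, respectively.
\end{theorem}

\begin{proof}
Provability and the upper bounds follow from Lemma~\ref{lem:upper}. For the lower bound, apply Theorem~\ref{thm:interpolation} to $\pi$ with $I=[n]^2$, $A=A_n$ and $B=B_n$. Let $C$ be the resulting circuit, and let $G$ be a graph on $[n]$.

Suppose that $G$ has a proper coloring $f:[n]\to[k]$. Make $p_{i,j}$ true exactly on $G$, and make every $q_{i,j}$ true. Make $s_{i,l}$ true exactly when $f(i)=l$, and give $s'_{i,l}$ the opposite value. Then $D(\bar s,\bar s')$ is true and $\alpha_n$ is false. So $p_G\cup q_I\not\models A_n$, and $C(G)=0$.

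Suppose that $G$ has a clique on the distinct vertices $i_1,\dots,i_{k+1}$. Make $p_{i,j}$ true exactly on $G$, and $q_{i,j}$ true exactly off $G$. Make $r_{i,m}$ true exactly when $i=i_m$, and give $r'_{i,m}$ the opposite value. Then $D(\bar r,\bar r')$ is true and $\beta_n$ is false. So $p_G\cup q_{I\setminus G}\not\models B_n$, and $C(G)=1$.

Since $C$ has $O(l(\pi)^3)$ gates, Theorem~\ref{thm:AB} gives $l(\pi)\ge2^{\Omega(n^{1/4})}$.

Finally, take a Frege system for affine linear logic and fix an $\LLW$-derivation of each of its finitely many rules. In a Frege proof with $N$ lines, replace each step by a substitution instance of the corresponding derivation. This gives an $\LLW$-proof with $O(N)$ lines, so $N\ge2^{\Omega(n^{1/4})}$.
\end{proof}

\begin{remark}
The lower bound also holds for extended Frege proofs, which may introduce axioms $x\to F$ and $F\to x$ for a fresh atom $x$. Substitute each such $F$ for its atom, starting with the last one introduced. These axioms become instances of $A\to A$, while the conclusion and the number of lines stay the same.
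\end{remark}

\section{Conclusion and Future Work}

In the absence of contraction, unit propagation on the sequents of a proof already computes a monotone interpolant. The circuit treats formulas as indivisible, which is why its size depends only on the number of lines. The connectives matter only in showing that it is correct.

The argument gives the same bound for $\LLW$ and its subsystems, and for Frege and extended Frege proofs. The questions in \cite{AJ} about separating these classical contraction-free systems from one another would need different formulas.

\section{Detailed Proofs}\label{sec:details}

It remains to prove Lemma~\ref{lem:upper}, which is not used in the lower bound.

\medskip
\noindent\textbf{Lemma~\ref{lem:upper}.} \emph{The sequent $\Rightarrow\Theta^*_n$ has an $\LKu$-proof of size $n^{O(1)}$ and is provable in $\FLe$.}

\begin{proof}
$\bullet$ \emph{The $\LKu$-proof.} Let $\Gamma$ consist of $D(\bar p,\bar q)$, $D(\bar s,\bar s')$ and $D(\bar r,\bar r')$. It suffices to give a polynomial-size proof of
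\begin{equation}\label{eq:classical}
\Gamma\Rightarrow\alpha_n,\beta_n,
\end{equation}
since $(R{\to})$, $(R\vee)$ and one contraction then yield $\Rightarrow\Theta^*_n$.

Using weakening, $\Gamma$ yields each of $p_{i,j}\vee q_{i,j}$, $s_{i,l}\vee s'_{i,l}$ and $r_{i,m}\vee r'_{i,m}$ by a short proof. The first disjuncts of $\alpha_n$ and $\beta_n$ therefore give polynomial-size proofs of
\[
\Gamma\Rightarrow\alpha_n,\bigvee_l s_{i,l}\quad(i\in[n]),
\qquad\qquad
\Gamma\Rightarrow\beta_n,\bigvee_i r_{i,m}\quad(m\in[k+1]).
\]
Put $h_{m,l}:=\bigvee_i(r_{i,m}\wedge s_{i,l})$. For each $m$, a case distinction over $i$ and $l$ gives
\[
\Gamma\Rightarrow\alpha_n,\beta_n,\bigvee_l h_{m,l}.
\]
Now let $m\ne m'$. In the presence of $r_{i,m}\wedge s_{i,l}$ and $r_{j,m'}\wedge s_{j,l}$, the atom $p_{i,j}$ yields a disjunct of $\alpha_n$, and $q_{i,j}$ yields a disjunct of $\beta_n$. So a case distinction over $i$ and $j$ gives
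\[
\Gamma,\ h_{m,l}\wedge h_{m',l}\Rightarrow\alpha_n,\beta_n.
\]
Combine the last two families by $(R\wedge)$ and $(L\vee)$, respectively. Cutting with the instance of Theorem~\ref{thm:php} for these $h_{m,l}$ and contracting gives \eqref{eq:classical}. There are polynomially many cases in all, so the proof has size $n^{O(1)}$.

\smallskip
$\bullet$ \emph{Provability in $\FLe$.} Identify a finite set $Z$ of atoms with the assignment that makes exactly those atoms true, and let $Z^\circ=\{z\wedge1\mid z\in Z\}$. A \emph{choice} for $(\bar x,\bar y)$ is a set consisting of exactly one of $x_e,y_e$ for each $e$. We use two facts about $\FLe$.
\begin{itemize}
\item[(a)] If $M$ is built from atoms by $\wedge$ and $\vee$ and is true under $Z$, then $Z^\circ\Rightarrow M$ is provable. For an atom, use identity, $(1w)$ and $(L\wedge)$. The inductive steps are $(R\wedge)$ and $(R\vee)$.
\item[(b)] If $\Sigma,Z^\circ\Rightarrow F$ is provable for every choice $Z$ for $(\bar x,\bar y)$, then so is $\Sigma,D(\bar x,\bar y)\Rightarrow F$. This follows by $(L\vee)$ and $(L*)$.
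\end{itemize}
Fix a choice $Z$ for $(\bar p,\bar q)$. Let $U$ and $V$ range over the choices for $(\bar s,\bar s')$ and $(\bar r,\bar r')$, respectively. Either $\alpha_n$ is true under every $Z\cup U$, or $\beta_n$ is true under every $Z\cup V$. Otherwise some $Z\cup U\cup V$ would falsify the valid sequent \eqref{eq:classical}, since $\alpha_n$ does not contain $\bar r,\bar r'$ and $\beta_n$ does not contain $\bar s,\bar s'$.

By (a), (b) and $(R{\to})$, one of $Z^\circ\Rightarrow A_n$ and $Z^\circ\Rightarrow B_n$ is provable. Hence $Z^\circ\Rightarrow A_n\vee B_n$ is provable for every $Z$. One more use of (b) and $(R{\to})$ gives $\Rightarrow\Theta^*_n$.
\end{proof}

\end{document}
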